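\documentclass[aps,prb,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\di}{\mathrm{d}}
\newcommand{\pa}{\partial}

\begin{document}
\title{Which ball ends up hotter? A necessary and sufficient condition on the interatomic potential, at arbitrary gravity and temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two identical balls, one supported and one suspended, receive the same heat. De Palma and Sormani concluded that the supported ball becomes the hotter, working to first order in gravity and taking the decisive sign from experiment. Here both restrictions are removed for classical, statically determinate solids with a convex bond potential $V(r)$. It is proved that the supported ball ends up at least as hot as the suspended one, for every gravitational field, ambient load, initial temperature and amount of heat, if and only if $(5V'''^2-3V''V'''')/V''^3$ is a nondecreasing function of $r$. The inequality is then strict, except for harmonic and logarithmic bonds. The condition holds for the Toda potential and for the convex branches of the Morse and Lennard-Jones potentials. Positive thermal expansion is not enough: we give a bond that expands at every temperature and yet can leave the suspended ball hotter.
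\end{abstract}

\maketitle

\section{Introduction and statement of the problem}
A problem from the 1967 International Physics Olympiad concerns two identical balls at the same temperature $T_0$. Ball $A$ stands on a table, ball $B$ is suspended, and each absorbs a heat $Q$ without losses. One is asked to compare the final temperatures $T_A$ and $T_B$.

The traditional answer is $T_A<T_B$, because $A$ must lift its own weight as it expands. De Palma and Sormani\cite{DS} showed that this reasoning contradicts the second law, and arrived at $T_A>T_B$ for ordinary materials in a weak field.

In this paper we ask which forces between the atoms make that answer true, with no expansion in the field and no measured input. We settle the question for a class of classical solids of arbitrary size. For these solids, if the answer holds at all loads in the limit of low temperature, then it holds at every temperature. This reduces the problem to one local inequality on the bond potential, Eq.~\eqref{criterion}.

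\section{The first-order solution}
Following Ref.~\onlinecite{DS}, we fasten the ball to its support and obtain $B$ from $A$ by reversing the sign of the gravitational acceleration $g$. Let $m$ be the mass, $Y$ the mean height of the center of mass, and $\alpha=Y^{-1}\pa Y/\pa T$. The main result of that paper is the following identity for the heat capacity:
\begin{equation}\label{DSformula}
\frac{\pa C}{\pa g}=-mT\,\frac{\pa^2Y}{\pa T^2}=-mTY\left(\alpha^2+\frac{\pa\alpha}{\pa T}\right).
\end{equation}
The identity is exact, but it does not fix a sign. The conclusion $T_A>T_B$ is drawn by evaluating it at $g=0$ and observing that measured values of $\alpha$ usually grow with $T$. To deduce the conclusion from a Hamiltonian, one needs to prove that thermal expansion is \emph{convex} in temperature, under compression as well as under tension.

The related results known to us do not give this. The partition function of a nearest-neighbor chain reduces to a single integral,\cite{Takahashi} which can be evaluated for special bonds such as Toda's.\cite{Toda} For general bonds, Malyshev\cite{Malyshev} determined the sign of the first temperature derivative of the length at low temperature. In information theory the configurational heat capacity is called varentropy. It has a sharp upper bound for convex potentials,\cite{FMW} and it has been compared between distributions by means of stochastic orders.\cite{DPS} What we need is its dependence on an applied force.

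\section{Thermal expansion alone does not decide the problem}\label{sec:model}
\subparagraph{The ball.}
We consider a classical solid with $N$ degrees of freedom and $N$ bonds, whose lengths $r_j$ are independent affine coordinates. Such a structure is called statically determinate. Up to a constant, its Hamiltonian is
\begin{equation}\label{H}
H=K+\sum_{j=1}^N\left[V_j(r_j)+(p_0+mg\theta_j)\,r_j\right],\qquad \theta_j\ge0 .
\end{equation}
The kinetic energy $K$ is a positive quadratic form in the momenta with constant coefficients. The number $\theta_j$ is the rise of the center of mass per unit lengthening of bond $j$, and $\theta_j\ge0$ says that the weight of the standing body stretches no bond. We assume that the $\theta_j$ are not all zero. The force $p_0$ is an optional ambient load, absent in vacuum.

Here are three examples.
\begin{enumerate}
\item A vertical chain with arbitrary masses. Then $\theta_j$ is the fraction of the mass beyond bond $j$.
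\item A sphere, or any other shape, made of rigid horizontal atomic layers that move vertically. If $n_j$ equal bonds cross the $j$th gap, then $V_j=n_jV$.
\item A three-dimensional pile stacked like cannonballs, with a fixed bottom layer and each other atom bonded to the three beneath it. Bond lengths are linearized in the displacements, while $V$ stays anharmonic. The displacement of an atom along each bond direction is the sum of the extensions down that line. The vertical is a positive combination of the three directions, so $\theta_j>0$.
\end{enumerate}

\subparagraph{The bonds.}
We call a bond \emph{regular} if $V$ is smooth with $V''>0$ on a finite or infinite interval $(r_1,r_2)$, and behaves as follows at the ends. As $r\to r_1$, both $V$ and $-V'$ tend to $+\infty$. If $r_2$ is finite, then either $V\to\infty$ or $V''\to0$ as $r\to r_2$. In the last case we continue $V$ beyond $r_2$ by its tangent line, which we call the tail. Some such modification of a Morse or Lennard-Jones bond is unavoidable, since a hanging body whose bonds can break has no equilibrium state.

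The compressive force $q=-V'(r)$ is a decreasing function that maps $(r_1,r_2)$ onto an interval $(q_*,\infty)$. For any load $p>q_*$, the well $V(r)+pr$ has a unique minimum $r_0$. We put
\begin{equation}
E=V(r)-V(r_0)+p\,(r-r_0),\qquad x=q-p=-\frac{\pa E}{\pa r},
\end{equation}
and write $\langle\cdot\rangle$ for the average with weight $e^{-\beta E}\di r$, where $\beta=1/k_BT$. The Gibbs measure of \eqref{H} factorizes, so
\begin{equation}\label{sum}
C(g,T)=\sum_j c_j(p_0+mg\theta_j,T),\qquad c(p,T)=k_B\left(\tfrac12+\beta^2\,\mathrm{Var}\,E\right).
\end{equation}
Our only restriction on $p_0$ and $g$ is that both balls have an equilibrium state, which means that every load exceeds $q_*$. The final temperatures are fixed by
\begin{equation}\label{heat}
Q=\int_{T_0}^{T_A}C(g,T)\,\di T=\int_{T_0}^{T_B}C(-g,T)\,\di T .
\end{equation}

Each energy $E>0$ is reached once on each wall of the well, at net forces $x_+(E)>0>x_-(E)$. The density of states is therefore
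\begin{equation}\label{dos}
\Omega(E)=\frac1{x_+}+\frac1{|x_-|},
\end{equation}
and the mean of a quantity $f$ at given $E$ is
\begin{equation}\label{chord}
\langle f\rangle_E=\frac{|x_-|\,f_++x_+f_-}{x_++|x_-|}.
\end{equation}
If $f$ is plotted against $x$, this is the height at $x=0$ of the chord joining the two points.

\subparagraph{Low temperature.}
Define
\begin{equation}\label{Gamma}
\Gamma=\frac{5V'''^2-3V''V''''}{V''^3}.
\end{equation}
The numerator is familiar from Schaaf's theorem,\cite{Schaaf} by which its positivity makes the period in a convex well increase with the energy. Laplace's method gives the standard expansion
\begin{equation}
\int e^{-\beta E}\di r=\sqrt{\frac{2\pi}{\beta V''(r_0)}}\left[1+\frac{\Gamma(r_0)}{24\beta}+O(\beta^{-2})\right].
\end{equation}
It may be differentiated in $\beta$, since the same method applies to the moments of $E$. Hence
\begin{equation}\label{lowT}
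c(p,T)=k_B+\frac{k_B^2T}{12}\,\Gamma(r_0)+O(T^2).
\end{equation}

Now take $V=r^2/2+e^{-r}$ in vacuum, with $r$ measured from a reference length. Since $V'''<0$, the length $r$ is a strictly convex function of $x$. By Eq.~\eqref{chord}, $\langle r\rangle_E$ increases with $E$. Thus $\pa\langle r\rangle/\pa T=k_B\beta^2\,\mathrm{Cov}(r,E)>0$, and this material expands at every temperature and load. However, with $t=e^{-r}$,
\begin{equation}
\Gamma=\frac{2t^2-3t}{(1+t)^3},\qquad \frac{\di\Gamma}{\di t}=\frac{-2t^2+10t-3}{(1+t)^4}.
\end{equation}
The unloaded bond has $t=e^{-t}\in(\frac12,1)$, where this derivative is positive. A small compression therefore raises $\Gamma$. For a weak field and small enough $T_0$ and $Q$, Eqs.~\eqref{sum}, \eqref{heat} and \eqref{lowT} give $T_A<T_B$.

\section{Solution at arbitrary gravity and temperature}
Equation \eqref{lowT} shows that compression can lower $c$ at all loads and temperatures only if $\Gamma$ is nondecreasing in $r$. We now assume this condition and prove that it is sufficient. The plan is to write $\pa c/\pa p$ as a covariance, and to find its sign by comparing the two walls of the well at equal energy.

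\subsection{The stiffness as a function of the force}
We regard the stiffness $k=V''$, its square root $\omega$, and $\Gamma$ as functions of $q$. Primes on any function other than $V$ denote derivatives with respect to $q$. Since $\di q=-k\,\di r$, Eq.~\eqref{Gamma} becomes $\Gamma=2k'^2/k-3k''$. Setting $a=-\omega^{1/3}\omega''$, we find
\begin{equation}\label{Ga}
\Gamma=2\omega'^2+6\,\omega^{2/3}a,\qquad \Gamma'=6\,\omega^{2/3}a' .
\end{equation}
Our assumption is $\Gamma'\le0$, or equivalently $a'\le0$.

We claim that $a\ge0$. Otherwise $\omega''\ge\epsilon\,\omega^{-1/3}$ for some $\epsilon>0$ and all large $q$. Then $\omega'$ is eventually positive, since a bounded $\omega$ would have $\omega''$ bounded away from zero. Multiplying by $\omega'$ and integrating gives $\omega'^2\ge3\epsilon\,\omega^{2/3}-\mathrm{const}$. So $\omega^{2/3}$ grows at least linearly, and $k$ at least as $q^3$. The energy $E=\int_p^q(t-p)\,\di t/k(t)$ then stays bounded as $q\to\infty$, contrary to regularity.

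Thus $\omega$ is concave. Being positive on $(q_*,\infty)$, it is also nondecreasing, with $\omega'>0$ wherever $a>0$. On the interval where $a>0$, Eq.~\eqref{Ga} also gives
\begin{equation}\label{ratio}
(\Gamma/a)'=-2\omega'^2a'/a^2\ge0 .
\end{equation}

If $\Gamma$ is constant, so is $a$. This constant must vanish: $\omega$ grows at most linearly, so $\omega''=-a\,\omega^{-1/3}$ with constant $a>0$ would drive $\omega'$ to $-\infty$. Hence $\omega$ is affine, and up to an affine term $V$ is a multiple of $r^2$ or of $-\ln(r-r_1)$. In every other case $a>0$ near $q_*$, and concavity forces $q_*$ to be finite.

\subsection{Formula for the load dependence of the heat capacity}
Fix the load $p$, and let a subscript $0$ denote a value at $q=p$, that is at $x=0$. Introduce the secant compliance $y$ and its derivative $w$,
\begin{equation}\label{yw}
y=\frac{r_0-r}{x}=\int_0^1\frac{\di t}{k(p+tx)},\qquad w=\frac{\pa y}{\pa r}=\frac{ky-1}{x}.
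\end{equation}
On a tail, $w$ keeps the constant value $1/(p-q_*)$ and joins continuously at $r_2$. Since $k$ is nondecreasing, $y'\le0$ and $w\ge0$.

Write $D=x\,\di/\di x$, and put
\begin{equation}
z=\frac{x\omega'}{\omega},\qquad \sigma=-\omega\omega''=\omega^{2/3}a,\qquad \zeta=-w' .
\end{equation}
Concavity gives $\omega_0\le\omega-x\omega'$, so $z<1$. From $Dy=1/k-y$ and $Dk=2zk$ we obtain
\begin{equation}\label{zeta}
\zeta=\frac{2\left[(1-z)ky-1\right]}{x^2},
\end{equation}
and then
\begin{equation}\label{rules}
\begin{aligned}
Dy&=-zy-\frac{x^2\zeta}{2k}, &\qquad Dz&=z-z^2-\frac{\sigma x^2}{k},\\
D\sigma&=\frac23z\sigma+\frac{x\Gamma'}{6}, &\qquad D\zeta&=2\sigma y-(3-z)\zeta .
\end{aligned}
\end{equation}
The last equation says that $D(x^3\zeta/\omega)=2x^3|\omega''|y$. Therefore
\begin{equation}\label{zint}
\zeta(x)=2\,\omega\int_0^1t^2\,\big(|\omega''|\,y\big)\Big|_{tx}\,\di t\ \ge0 .
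\end{equation}
So $w$ is nonincreasing in $x$. It is also bounded, because $w\le1/|x|$ for $x<0$.

At fixed $r$ we have $\pa E/\pa p=r-r_0=y\,\pa E/\pa r$. For $f(E)=E^ne^{-\beta E}$, an integration by parts gives
\begin{equation}\label{parts}
\frac{\pa}{\pa p}\int f(E)\,\di r=\int y\,\frac{\pa f(E)}{\pa r}\,\di r=-\int f(E)\,w\,\di r .
\end{equation}
There are no boundary terms, since $E$ diverges at both ends and $y=O(1+E)$. Taking $n=0,1,2$ and using Eq.~\eqref{sum}, we find
\begin{equation}\label{cov}
\frac{\pa c}{\pa p}=-k_B\beta^2\,\mathrm{Cov}\Big((E-\langle E\rangle)^2,\,M(E)\Big),\qquad M(E)=\langle w\rangle_E .
\end{equation}
We shall show that $M$ is nondecreasing. By Eq.~\eqref{chord} this would be immediate for a convex $w(x)$. We do not assume convexity, and use instead the comparison of the next subsection.

\subsection{Comparison of the two walls}
Suppose that $a_0>0$, so that $\zeta>0$ everywhere by Eq.~\eqref{zint}. Define
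\begin{equation}\label{G0}
G=\frac{\di(1/\zeta)}{\di E},\qquad G_0=\frac{\omega_0^{4/3}\,\Gamma_0}{10\,a_0}\ \ge\ \frac35\,k_0 ,
\end{equation}
where the derivative is taken along either wall, and the inequality comes from Eq.~\eqref{Ga}. Here $G_0$ is simply a constant: $G$ itself may diverge at $x=0$. We prove that this constant separates the two walls:
\begin{equation}\label{sep}
G\ge G_0\quad\text{for }x>0,\qquad\qquad G\le G_0\quad\text{for }x<0 .
\end{equation}

\subparagraph{A differential equation for $G$.}
Put $\nu=2\sigma y/\zeta\ge0$ and $\mu=-D\zeta/\zeta$. By Eq.~\eqref{rules} and $DE=x^2/k$,
\begin{equation}\label{munu}
\mu=3-z-\nu,\qquad G=\frac{k\mu}{x^2\zeta}.
\end{equation}
Since $\zeta$ is smooth and positive, as $x\to0$ we have $\mu=O(x)$, $\nu\to3$ and $G=O(1/|x|)$. The rules \eqref{rules} give in turn
\begin{align}
D\nu&=\nu\left(\mu-\frac z3\right)-\frac{\sigma x^2}{k}+\frac{xy\Gamma'}{3\zeta},\\
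D\mu&=\mu^2-3\mu+\frac23z\mu+\frac{\Gamma x^2}{3k}-\frac{xy\Gamma'}{3\zeta},\\
DG&=\left(2\mu-5+\frac83z\right)G+\frac{\Gamma}{3\zeta}-\frac{ky\Gamma'}{3x\zeta^2}.
\end{align}
Let $\eta=1/(\omega^{2/3}\omega_0^{4/3}y)$, which tends to $1$ as $x\to0$. Then $\frac53\nu\eta G_0=\Gamma_0a/(3a_0\zeta)$, and the last equation becomes
\begin{equation}\label{DG}
DG=\left(z+\frac\mu3\right)G+\frac{5\nu}{3}\,(\eta G_0-G)+R,\qquad
R=\frac{\Gamma-\Gamma_0a/a_0}{3\zeta}-\frac{ky\Gamma'}{3x\zeta^2}.
\end{equation}
By Eq.~\eqref{ratio}, $\Gamma\ge0$ and $\Gamma'\le0$, we have $R\ge0$ for $x>0$ and $R\le0$ for $x<0$.

Let $\Delta=G_0-G$ for $x>0$ and $\Delta=G-G_0$ for $x<0$. It is enough to show that
\begin{equation}\label{barrier}
D\Delta\le-h\,\Delta\qquad\text{wherever }\Delta>0,
\end{equation}
for some function $h\ge0$ with $h\ge2$ near $x=0$. Indeed, if $\Delta$ were positive at one point, it would stay positive on moving toward $x=0$ and would grow at least as $x^{-2}$. That contradicts $G=O(1/|x|)$.

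\subparagraph{The compressed wall, $x>0$.}
The concave function $\omega$ lies above its chord, so Eq.~\eqref{yw} gives $y\le1/(\omega\omega_0)$. Hence $\eta\ge(\omega/\omega_0)^{1/3}\ge1$. Also $\mu G\ge0$ and $0\le z<1$. Equation \eqref{DG} then yields
\begin{equation}
DG\ge zG+\tfrac53\nu\Delta .
\end{equation}
Let $\Delta>0$. If $G\ge0$, the first term is nonnegative. If $G<0$, then $\mu<0$ and $\nu>2$, so $zG\ge-\Delta\ge-\frac23\nu\Delta$. In both cases \eqref{barrier} holds with $h=\nu$.

\subparagraph{The stretched wall, $x<0$.}
Put $s=-z>0$, $\tau=\omega_0/\omega$ and $\delta=\tau-1$. By monotonicity and concavity, $0\le\delta\le s$. We need three estimates.

First, $|\omega''|=a\,\omega^{-1/3}$ and $y$ are both nonincreasing in $x$. Equation \eqref{zint} then gives $\zeta\le\frac23\sigma y$, that is
\begin{equation}\label{e1}
\nu\ge3,\qquad \mu\le s .
\end{equation}

Second, $\omega(q+t|x|)\le\omega(q)\min(1+st,\tau)$ for $0\le t\le1$. Hence
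\begin{equation}\label{e2}
k_0y\ \ge\ \tau^2\int_0^{\delta/s}\frac{\di t}{(1+st)^2}+1-\frac\delta s=1+\frac{\delta^2}{s}.
\end{equation}

Third, let $\Delta>0$, so that $2G>k_0$ by Eq.~\eqref{G0}. Equations \eqref{zeta}, \eqref{munu} and \eqref{e2} give
\begin{equation}
\mu=2G\left[(1+s)y-\frac1k\right]\ge(1+s)\,k_0y-\tau^2\ge s-2\delta ,
\end{equation}
and therefore $\nu=3+s-\mu\le1+2\tau$.

Now set $\rho=\tau^{1/3}\ge1$. Since $\rho^4+3\rho^2\ge3\rho^3$,
\begin{equation}
(\rho^2+\rho+1)^2\ge5\rho^3+3\ge\tfrac52\,\nu .
\end{equation}
As $\delta=(\rho-1)(\rho^2+\rho+1)$, this means that $\rho\le1+\delta\sqrt{2/(5\nu)}$. The Cauchy--Schwarz inequality and Eq.~\eqref{e2} then give
\begin{equation}\label{e3}
\rho^2\le\left(1+\frac{\delta^2}{s}\right)\left(1+\frac{2s}{5\nu}\right),\qquad\text{so}\qquad \eta=\frac{\rho^2}{k_0y}\le1+\frac{2s}{5\nu}.
\end{equation}
Finally, Eq.~\eqref{DG} with $R\le0$ can be written as
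\begin{equation}
DG\le\left[-s+\frac\mu3+\frac{5\nu}{3}(\eta-1)\right]G-\frac{5\nu\eta}{3}\,\Delta .
\end{equation}
Here $G>0$, and the square bracket is nonpositive by Eqs.~\eqref{e1} and \eqref{e3}. So \eqref{barrier} holds with $h=5\nu\eta/3$, and \eqref{sep} is proved.

\subparagraph{Consequence.}
Integrating \eqref{sep} from the bottom of the well, we get
\begin{equation}
\frac1{\zeta_-(E)}\le\frac1{\zeta_0}+G_0E\le\frac1{\zeta_+(E)} .
\end{equation}
We conclude that
\begin{equation}\label{walls}
\zeta_+(E)\ \text{is nonincreasing},\qquad \zeta_-(E)\ge\zeta_+(E),
\end{equation}
the second statement applying as long as the stretched point has not reached a tail. When $a_0>0$, $\zeta_+$ is strictly decreasing. When $a_0=0$, \eqref{walls} still holds, because then $\zeta_+=0\le\zeta_-$ by Eq.~\eqref{zint}.

\subsection{The sign of the covariance}
\subparagraph{$M$ is nondecreasing.}
Let $\bar\zeta=(w_--w_+)/(x_++|x_-|)$ be the average of $\zeta$ over $(x_-,x_+)$. Every point of this interval has energy below $E$, so \eqref{walls} gives $\bar\zeta\ge\zeta_+$. Let $\lambda=k/x^2$. Since $k$ is nondecreasing, $x_+^2/(2k_+)\le E\le x_-^2/(2k_-)$, and therefore $\lambda_+\ge\lambda_-$.

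Differentiating Eq.~\eqref{chord} with $\di x_\pm/\di E=k_\pm/x_\pm$, we find
\begin{equation}\label{dM}
\frac{\di M}{\di E}=\frac{x_+|x_-|}{x_++|x_-|}\Big[(\lambda_+-\lambda_-)(\bar\zeta-\zeta_+)+\lambda_-(\zeta_--\zeta_+)\Big]\ge0 .
\end{equation}
On a tail $x_-$ and $w_-$ are constant, and the same formula holds with $\lambda_-=0$ and the last term omitted.

If $\Gamma$ is constant, then $\zeta\equiv0$ and $M$ is constant. Otherwise $M$ is nonconstant at every load. Indeed, if $a_0>0$, both factors of the first term in the bracket are strictly positive. If $a_0=0$, the second term is positive once the stretched point enters the region where $a>0$.

\subparagraph{The energy distribution is broad.}
Each term of Eq.~\eqref{dos} has logarithmic derivative $-\lambda_\pm$ with respect to $E$. Moreover $D\lambda=2(z-1)\lambda<0$, so $\lambda_\pm$ decrease with $E$, and $\lambda_-=0$ on a tail. Both terms are thus log-convex. So are their sum and the probability density $P(E)\propto\Omega(E)e^{-\beta E}$.

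The rest is an argument from reliability theory,\cite{BP,BK} which we include for completeness. Let $P_e$ be the exponential density with the same mean as $P$, and suppose $P\ne P_e$. Since $\ln(P/P_e)$ is convex, the set where $P<P_e$ is an interval $(E_1,E_2)$. Its upper end is finite, because $\int(E-E_1)(P-P_e)\,\di E=0$. Then $\int(E-E_1)(E-E_2)(P-P_e)\,\di E\ge0$, so the second moment of $P$ is at least that of $P_e$. In all cases,
\begin{equation}\label{cv}
\mathrm{Var}\,E\ge\langle E\rangle^2 .
\end{equation}

The quadratic $\varphi(E)=(E-\langle E\rangle)^2-\mathrm{Var}\,E$ has zero mean. By Eq.~\eqref{cv} it has only one positive root $E_c$, where it changes from negative to positive. Equation \eqref{cov} becomes
\begin{equation}\label{sign}
\frac{\pa c}{\pa p}=-k_B\beta^2\,\Big\langle\varphi(E)\,\big[M(E)-M(E_c)\big]\Big\rangle\le0 ,
\end{equation}
with strict inequality unless $M$ is constant.

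\subsection{The answer to the problem}
We can now state the result.

\medskip\noindent\textbf{Theorem.} \emph{For a regular bond the following statements are equivalent.}
\begin{enumerate}
\item[(a)] \emph{Throughout $(r_1,r_2)$,}
\begin{equation}\label{criterion}
\boxed{\ \frac{\di}{\di r}\left(\frac{5V'''^2-3V''V''''}{V''^3}\right)\ge0\ .}
\end{equation}
\item[(b)] \emph{$\pa c/\pa p\le0$ for all $p>q_*$ and all $T>0$.}
\item[(c)] \emph{$\pa^2\langle r\rangle/\pa T^2\ge0$ for all $p>q_*$ and all $T>0$.}
\item[(d)] \emph{$T_A\ge T_B$ for every ball \eqref{H} made of such bonds, all $T_0>0$ and $Q>0$, and all $p_0$ and $g>0$ for which both balls have an equilibrium state.}
\end{enumerate}
\emph{If (a) holds, the inequalities in (b), (c) and (d) are strict, except when $V$ is harmonic or logarithmic up to an affine term. In those two cases they are equalities.}
\medskip

Equation \eqref{sign} proves that (a) implies (b), with the stated cases of equality. Statements (b) and (c) are equivalent by $\pa c/\pa p=-T\,\pa^2\langle r\rangle/\pa T^2$, which is Eq.~\eqref{DSformula} for one bond. By Eq.~\eqref{sum}, (b) gives $C(g,T)\le C(-g,T)$ at all temperatures, and Eq.~\eqref{heat} then gives (d). Strictness carries over at each step.

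Finally, if (a) fails, there are loads $p_1<p_2$ with $\Gamma(p_1)<\Gamma(p_2)$. Take a single bond and choose $p_0$ and $g$ so that its load is $p_2$ in $A$ and $p_1$ in $B$. Equation \eqref{lowT} gives $T_A<T_B$ for small $T_0$ and $Q$, so (d) fails. This completes the proof.

Since Eq.~\eqref{sum} is a sum over bonds, the conclusion $T_A\ge T_B$ also holds for an inhomogeneous ball in which each $V_j$ satisfies \eqref{criterion}. It is strict if one bond with $\theta_j>0$ is neither harmonic nor logarithmic. The criterion is unchanged when $V$ is multiplied by a positive constant, so this covers the layered sphere.

\subparagraph{The usual potentials.}
For $V=b_1r^{-n}-b_2r^{-l}$, with $n>l>0$ and $b_1,b_2>0$, let $r_2$ be the inflection point and $t=(r/r_2)^{n-l}$. Then
\begin{equation}
\Gamma=\frac{2u^2-3u+3(n-l)^2\,t/(1-t)^2}{r^2V''},\qquad u=-\frac{rV'''}{V''}=n+2+\frac{(n-l)\,t}{1-t}.
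\end{equation}
The numerator is positive and increasing in $r$, while $r^2V''\propto r^{-n}(1-t)$ decreases.

For $V=b_1e^{-nr}-b_2e^{-lr}$, put $t=e^{(n-l)(r-r_2)}$. Then
\begin{equation}
\Gamma=\frac{2u^2+3(n-l)^2\,t/(1-t)^2}{V''},\qquad u=-\frac{V'''}{V''}=n+\frac{(n-l)\,t}{1-t},
\end{equation}
which increases for the same reason. Both calculations include $b_2=0$, with $t=0$, and a linear term in $V$ changes nothing. Thus $T_A>T_B$ without exception for Toda and inverse-power bonds, and for Lennard-Jones and Morse bonds continued by their tails.

\subparagraph{The size of the effect.}
Suppose that \eqref{criterion} holds and $\Gamma$ is not constant. Equation \eqref{parts} with $n=0$ gives $\langle r\rangle=r_0+k_BT\langle M\rangle$. This function of $T$ is convex, so its slope rises from $k_BM(0)$ at $T=0$ to $k_BM(\infty)$ as $T\to\infty$.

By Eq.~\eqref{yw}, $M(0)=\omega_0'/\omega_0$. As $E\to\infty$, $x_+$ diverges and $x_-$ stays bounded, so all the weight in Eq.~\eqref{chord} passes to the stretched wall. Since $q_*$ is finite and $k$ is monotone, regularity forces $k\to0$ as $q\to q_*$. Then $ky\to0$ by dominated convergence, and $M(\infty)=1/(p-q_*)$. Therefore
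\begin{equation}
-\int_0^\infty\frac{\pa c}{\pa p}\,\frac{\di T}{T}=k_B\,\Phi'(p),\qquad \Phi(p)=\ln\frac{p-q_*}{\sqrt{k(p)}} .
\end{equation}
Integrating over the load and summing over the bonds, we obtain
\begin{equation}\label{sumrule}
\boxed{\ \int_0^\infty\frac{C(-g,T)-C(g,T)}{T}\,\di T=k_B\sum_j\big[\Phi_j(p_0+mg\theta_j)-\Phi_j(p_0-mg\theta_j)\big].\ }
\end{equation}
The integrand is positive, and its integral is fixed at finite $g$ by the zero-temperature stiffness and strength of the bonds.

As a check, $V=e^{-r}$ gives $c/k_B=\frac12+v^2\psi_1(v)-v$, where $v=\beta p$ and $\psi_1$ is the trigamma function. This expression runs from $\frac32$ at $v=0$ to $1$ at $v=\infty$. Frullani's integral then gives $\frac12k_B\ln(p_2/p_1)$ between the loads $p_1$ and $p_2$, in agreement with $\Phi=\frac12\ln p$.

\section{Conclusions and final remarks}
For the solids \eqref{H}, we have determined exactly which bonds give the answer of De Palma and Sormani under all conditions. The field may be as strong as the hanging ball can bear, the heat need not be small, and the sign of $\alpha^2+\pa\alpha/\pa T$ is derived from the Hamiltonian.

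The criterion shows why intuition is a poor guide here. The direction of thermal expansion is governed by the third derivative of the potential, and the departure from the Dulong--Petit law involves the fourth. The comparison of the two balls involves the fifth. Our proof also shows that, apart from the harmonic spring, a bond satisfying \eqref{criterion} must have a finite tensile strength. A convex anharmonic polynomial bond therefore gives the traditional answer at some loads and temperatures.

The identity \eqref{DSformula} holds for any Hamiltonian, whereas a statement about its sign must restrict the interactions, as the example of Sec.~\ref{sec:model} shows. One of our restrictions, $\theta_j\ge0$, can be dropped in a weak field. For identical bonds, $\pa C/\pa g=m\,(\sum_j\theta_j)\,\pa c/\pa p$ at $g=0$, so it is enough that the center of mass rises when all bonds lengthen equally. Classical statistics and static determinacy are essential to our argument, because they make the Gibbs measure factorize. We have not proved an analogous result for quantum solids or for general lattices with redundant bonds.

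\begin{thebibliography}{99}
\bibitem{DS} G. De Palma and M. C. Sormani, ``Counterintuitive effect of gravity on the heat capacity of a solid sphere: Re-examination of a well-known problem,'' Am. J. Phys. \textbf{83}, 723 (2015); arXiv:1502.01337.

\bibitem{Takahashi} H. Takahashi, Proc. Phys.-Math. Soc. Japan \textbf{24}, 60 (1942).

\bibitem{Toda} M. Toda, \textit{Theory of Nonlinear Lattices}, 2nd ed. (Springer, Berlin, 1989).

\bibitem{Malyshev} V. A. Malyshev, ``One-dimensional mechanical networks and crystals,'' arXiv:1201.4631.

\bibitem{FMW} M. Fradelizi, M. Madiman and L. Wang, ``Optimal concentration of information content for log-concave densities,'' arXiv:1508.04093, and the earlier work of Nguyen and of Wang cited there.

\bibitem{DPS} A. Di Crescenzo, L. Paolillo and A. Su\'arez-Llorens, ``Stochastic comparisons, differential entropy and varentropy for distributions induced by probability density functions,'' arXiv:2103.11038.

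\bibitem{Schaaf} R. Schaaf, ``A class of Hamiltonian systems with increasing periods,'' J. Reine Angew. Math. \textbf{363}, 96--109 (1985).

\bibitem{BP} R. E. Barlow and F. Proschan, \textit{Statistical Theory of Reliability and Life Testing} (Holt, Rinehart and Winston, New York, 1975). Inequality \eqref{cv} is a standard property of distributions with decreasing failure rate.

\bibitem{BK} I. Bagai and S. C. Kochar, ``On tail-ordering and comparison of failure rates,'' Commun. Statist. Theory Methods \textbf{15}, 1377 (1986). The passage from \eqref{dM} to \eqref{sign} is an infinitesimal version of their principle that, for such distributions, ordered failure rates imply ordered dispersions.
\end{thebibliography}
\end{document}
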